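# Blocked Clauses without New Variables Simulate Depth-Two Frege

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blocked clause addition with deletion is as strong as extended resolution if proofs may introduce variables. Yolcu and Heule asked whether, without new variables, it simulates any subsystem of Frege stronger than resolution. We show that it polynomially simulates depth-two Frege, and hence Res($k$) for all $k$, on every CNF formula. The simulation blocks clauses on only logarithmically many variables, and proofs of this form are polynomially equivalent to depth-two Frege. On sparse formulas of bounded width, the same technique simulates DAG-like Frege proofs of any depth with lines of size $O(n\log n)$.

## 1. Introduction

SAT solvers justify their answers with proofs whose steps need only preserve satisfiability. A typical step adds a blocked clause [Kul99] or, more generally, a resolution asymmetric tautology [JHB12]. Together with clause deletion, these steps give the proof systems DBC and DRAT. Both are equivalent to extended resolution, because they can define new variables. Since useful definitions are hard to find, there is much interest in the variants DBC⁻ and DRAT⁻, which may use only the variables of the input [HKB20, BT21]. These variants are polynomially equivalent to each other and to the corresponding systems based on propagation and substitution redundancy [KRH18, BT21, Chi26].

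DBC⁻ has short proofs of many specific principles, but its position among the standard proof systems is poorly understood. Buss and Thapen [BT21] asked whether it simulates extended resolution. Yolcu and Heule [YH23, Question 1.8] asked whether it simulates any subsystem of Frege that is stronger than resolution. The closest results are due to Chi [Chi26]. On arbitrary formulas, Chi simulates extended resolution with logarithmically many extension variables in use at a time. On sparse formulas of bounded width, Chi also simulates Frege proofs that keep few subformulas in memory, as well as tree-like and small-space versions of other systems. These results do not cover DAG-like Res(2), the first level above resolution.

In this article, we answer the question of Yolcu and Heule. We consider refutations made of cases that refer to each other (Section 3), and we show how to carry them out inside a single clause set without adding variables (Section 4). It follows that DBC⁻ polynomially simulates depth-two Frege, with no restriction on the formula or on the shape of the proof (Section 5). The result is exact in a natural sense: depth-two Frege is equivalent to DBC⁻ with logarithmically many blocking variables, and fewer blocking variables do not suffice. On sparse formulas, we also simulate Frege proofs of unbounded depth with short lines (Section 6).

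The first obstacle is that a Frege proof can have many more subformulas in use than there are variables, so we cannot give them names. Instead, we read the proof backward. Under any supposed model of the input, some line is false, and the falsity of a depth-two line is itself a clause set. It suffices to record *which* line is false, and this takes logarithmically many bits. Passing from a false line to a false premise changes only these bits, and blocked clauses can justify the change.

The second obstacle is that these bits must be input variables. Eliminating logarithmically many variables by resolution could square the number of clauses each time. We use instead the fact that every unsatisfiable formula has a short clause. The assignments that falsify this clause provide enough room to refute the rest of the formula, one piece at a time.

**Example 1.1.** Consider the clause set
$$\{\,p\lor\neg x\lor y,\quad p\lor\neg x\lor z,\quad \neg p\lor y,\quad \neg p\lor z\,\}.$$
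The variable $p$ selects one of two cases: $\{\neg x\lor y,\ \neg x\lor z\}$ if it is false and $\{y,\ z\}$ if it is true. The clause $p\lor\neg x$ is not entailed. However, a model that violates it satisfies $y$ and $z$, so it can be moved to the second case by making $p$ true. We may therefore add the clause. The first case has learned $\neg x$ by handing the alternative over to the second case, which has not grown.

Further related work is discussed where it is used.

## 2. Clausal Proofs

Our conventions follow Buss and Thapen [BT21]. Logarithms are binary.

### 2.1. Clauses and Unit Propagation

A set of literals is *tautological* if it contains a complementary pair. A *clause* is a finite nontautological set of literals, and its *width* is its cardinality. We write $\bot$ for the empty clause and $\lor$ for union. Two clauses *clash* if their union is tautological.

Assignments may be partial. For an assignment $\alpha$, the clause $\overline\alpha$ consists of all literals that $\alpha$ makes false. If $\alpha$ makes no literal of $C$ true, then $C|_\alpha$ is $C$ without its false literals. For a clause set $\Gamma$, the set $\Gamma|_\alpha$ consists of the clauses $C|_\alpha$ such that $C\in\Gamma$ is not satisfied by $\alpha$.

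We write $\Gamma\vdash_1 C$ if $C$ is tautological or if unit propagation in $\Gamma$ reaches a conflict once all literals of $C$ are made false. We will use the following standard facts [BT21, Section 1.1].

- **(U1)** $\Gamma\vdash_1C$ holds if $C$ belongs to $\Gamma$ or is a resolvent of two of its clauses. The relation is preserved when $\Gamma$ or $C$ is enlarged.
- **(U2)** If $\Gamma\vdash_1C$ and $\alpha$ does not satisfy $C$, then $\Gamma|_\alpha\vdash_1C|_\alpha$.
- **(U3)** If $C$ mentions no variable assigned by $\alpha$, then $\Gamma|_\alpha\vdash_1C$ if and only if $\Gamma\vdash_1\overline\alpha\lor C$.
- **(U4)** If $C$ is a clause and $\Gamma\vdash_1C$, then a subclause of $C$ has a resolution derivation from $\Gamma$ whose length is at most linear in the size of $\Gamma$.

### 2.2. Redundancy

**Definition 2.1.** A clause $C$ is *RUP* in $\Gamma$ if $\Gamma\vdash_1C$. It is *RAT* on $\ell\in C$ in $\Gamma$ if
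$$\Gamma\vdash_1 C\lor(D\setminus\{\neg\ell\})\qquad\text{for every } D\in\Gamma \text{ containing } \neg\ell.$$
It is *blocked* on $\ell$ if all these sets are tautological. In the last two situations, the variable of $\ell$ is the *pivot*. RUP clauses have no pivot.

**Definition 2.2.** A *DRAT refutation* of $F$ is a sequence of clause sets that starts with $F$ and ends with a set containing $\bot$. Each step deletes a clause, adds a RUP clause, or adds a RAT clause. In a *DBC refutation*, the RAT clauses must be blocked. The superscript "−" indicates that only variables of $F$ are used.

A variable of $F$ remains available even when no current clause mentions it. The *size* of a clause is its width plus one. The size of a derivation is the total size of the initial clauses and of the clauses added or deleted.

An unsatisfiable set over $v$ variables can be refuted by at most $2^{v+1}$ RUP additions: add all clauses of width $v$ and resolve them. We call this *exhaustive refutation*.

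The next lemma is known [KRH18; Chi26, Lemma 2.3]. We include a proof because we need the pivot to be preserved.

**Lemma 2.3.** *Let $C$ be RAT on $\ell$ in $\Gamma$. Then $\Gamma$ can be transformed into $\Gamma\cup\{C\}$ by $O(|C|(|\Gamma|+1))$ steps over the same variables. One step adds a clause blocked on $\ell$, and the others are RUP additions and deletions. The maximum width at most doubles.*

*Proof.* Let $C'=C\setminus\{\ell\}$. Call $D\in\Gamma$ *critical* if it contains $\neg\ell$ and does not clash with $C'$. For each critical $D$, add $R_D=C'\lor(D\setminus\{\neg\ell\})$. This clause is RUP: once it is falsified, $D$ propagates $\neg\ell$, and the RAT condition gives a conflict. Also add the weakenings $D\lor\neg u$ for all $u\in C'\setminus D$. Then delete the critical clauses.

Every remaining clause that contains $\neg\ell$ clashes with $C'$, so we can add $C$ as a blocked clause. Each critical $D$ is now RUP, because falsifying $D$ makes the weakenings falsify the rest of $C'$, and hence $R_D$. Restore these clauses and delete everything outside $\Gamma\cup\{C\}$. ∎

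## 3. Case Refutations

We will translate proofs via an intermediate format, in which a case can delegate some of its assignments to a later case. Without auxiliary variables, this format is a variant of the contradiction caching systems of Beame et al. [BIPS10], who also compared caching with Res($k$) and Frege systems.

**Definition 3.1.** Let $F$ be a clause set over a variable set $X$, and let $Z$ be a set of *auxiliary* variables disjoint from $X$. A *case refutation* of $F$ consists of clause sets $G_1,\dots,G_N$, the *cases*, with $G_1=F$, and a *script* for each case. All clauses are over $X\cup Z$. The script of $G_i$ transforms $G_i$ into a set containing $\bot$. It may apply the following steps to its current set $\Gamma$:

1. delete a clause or add a RUP clause;
2. add a RAT clause whose pivot belongs to $Z$;
3. add a clause $C$ *by referral* to a case $G_j$ with $j>i$, provided that $\Gamma\vdash_1C\lor D$ for all $D\in G_j$.

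The *size* is the sum of the sizes of the scripts, including their initial sets. The *breadth* is the least $\beta$ such that for every $i$, the first $i$ scripts refer to at most $\beta-1$ indices $j>i$.

**Example 3.2.** Let $F$ be unsatisfiable over $x_1,\dots,x_n$. For each assignment to an initial segment $x_1,\dots,x_i$, take the case consisting of $F$ and the $i$ corresponding unit clauses. List these cases in preorder. If $i=n$, then $\bot$ is RUP. Otherwise, the script adds $x_{i+1}$ by referral to the child in which this variable is false, adds $\neg x_{i+1}$ by referral to the other child, and adds $\bot$. This refutation has exponential size, but its breadth is at most $n+2$.

**Lemma 3.3.** *All cases of a case refutation are unsatisfiable.*

*Proof.* We use downward induction on $i$. If $C$ is added by referral to $G_j$, then every model of $\Gamma$ that falsifies $C$ satisfies $G_j$. Since $G_j$ is unsatisfiable, $\Gamma$ entails $C$. The other steps preserve satisfiability by the soundness of DRAT. ∎

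DRAT⁻ is not known to be closed under restrictions, because a restriction might assign a pivot. Case refutations do not have this problem.

**Lemma 3.4.** *Let $\alpha$ assign only variables of $X$. Restricting all clause sets of a case refutation of $F$ by $\alpha$, and omitting the steps that change nothing, yields a case refutation of $F|_\alpha$ of no greater size or breadth.*

*Proof.* A deletion remains a deletion or disappears. An addition of a clause satisfied by $\alpha$ disappears. Consider any other addition, of a clause $C$. A RUP step remains valid by (U2).

For a referral, each clause of $G_j|_\alpha$ has the form $D|_\alpha$, where $D\in G_j$ is not satisfied by $\alpha$. We apply (U2) to $C\lor D$. For a RAT step on $\ell$, the pivot is unassigned, and we apply (U2) in the same way to $C\lor(D\setminus\{\neg\ell\})$. ∎

## 4. Case Elimination

We now turn a case refutation into an ordinary refutation over the same variables. A single switch variable already appears in the simulations of Heule and Biere [HB18], Buss and Thapen [BT21], and Chi [Chi26]. Chi also frees logarithmically many variables by enumerating their values [Chi26, Theorem 4.4] and uses them as extension variables. We will use such variables as an address, which lets us hold polynomially many cases at once.

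### 4.1. Labeled Families

**Definition 4.1.** Let $P$ be a set of variables. A *label* is an assignment to exactly these variables. A *family* $\mathcal H$ associates with each label $a$ a clause set $H_a$ that does not mention $P$. Its *encoding* is
$$[\mathcal H]=\{\,\overline a\lor C \mid a \text{ is a label and } C\in H_a\,\}.$$
A label $a$ is *vacant* if $H_a=\{\bot\}$. Two labels are *adjacent* if they differ on exactly one variable.

Notice that $[\mathcal H]|_a=H_a$. We will describe derivations by their effect on the family, with the understanding that they operate on its encoding.

**Lemma 4.2.** *A DRAT step on $H_a$ that does not mention $P$ can be performed by one DRAT step on $[\mathcal H]$, with the same pivot if there is one.*

*Proof.* This is clear for deletions and follows from (U3) for RUP additions. Suppose that $C$ is RAT on $\ell$ in $H_a$. To see that $\overline a\lor C$ is RAT on $\ell$, consider a clause $\overline b\lor D$ of the encoding with $\neg\ell\in D$. If $b\ne a$, then $\overline a$ and $\overline b$ clash. If $b=a$, the condition follows from (U3). ∎

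Two special cases deserve names. We can *fill* a vacant label with any clause set, by adding its clauses, which are all RUP, and then deleting $\bot$ unless it belongs to that set. We can *vacate* a label whose set contains $\bot$, by deleting the other clauses.

### 4.2. Jumps

The next lemma generalizes Example 1.1. It is the only place where a pivot from $P$ is needed.

**Lemma 4.3.** *Let $a$ and $b$ be adjacent labels, and let $C$ be a clause that does not mention $P$. Assume that $H_a\vdash_1C\lor D$ for all $D\in H_b$. Then $C$ can be added to $H_a$ by one RAT step with a pivot in $P$.*

*Proof.* Let $\ell$ be the literal of $\overline a$ that $b$ makes true. We show that $\overline a\lor C$ is RAT on $\ell$. A clause of the encoding that contains $\neg\ell$ has the form $\overline c\lor D$, where the label $c$ makes $\ell$ true and $D\in H_c$.

If $c\ne b$, then $c$ differs from $a$ on a second variable, so the set to be checked is tautological. If $c=b$, then $\overline b\setminus\{\neg\ell\}\subseteq\overline a$, so the set to be checked is $\overline a\lor C\lor D$. The hypothesis and (U3) give $[\mathcal H]\vdash_1\overline a\lor C\lor D$. ∎

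**Lemma 4.4.** *Let $a=a_0,a_1,\dots,a_q=b$, with $q\ge1$, be distinct labels such that consecutive labels are adjacent and $a_1,\dots,a_{q-1}$ are vacant. Let $C$ be a clause that does not mention $P$, and assume that $H_a\vdash_1C\lor D$ for all $D\in H_b$. Then $C$ can be added to $H_a$ by $O(q(|H_b|+1))$ DRAT steps with pivots in $P$, leaving the rest of the family unchanged.*

*Proof.* Fill $a_1,\dots,a_{q-1}$ with $H_b$. Apply Lemma 4.3 to $a$ and $a_1$ to add $C$ to $H_a$. Then, for $i=1,\dots,q-1$ in this order, apply Lemma 4.3 to $a_i$, $a_{i+1}$, and the clause $\bot$, and vacate $a_i$. The hypothesis holds each time because both labels carry $H_b$. ∎

We call this operation a *jump* from $a$ to $b$ with clause $C$.

### 4.3. The Workspace

Jumps require vacant labels. A short input clause supplies them.

**Definition 4.5.** Let $C_0$ be a clause, and let $P$ be the disjoint union of the variables of $C_0$, a set $Q$, and one further variable $t$. The *workspace* consists of the labels that falsify $C_0$. Those with $t=0$ are the *homes*, and those with $t=1$ form the *corridor*.

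There are $2^{|Q|}$ homes. Any two of them are joined by a path of length at most $|Q|+2$ whose interior lies in the corridor: flip $t$, adjust the variables of $Q$, and flip $t$ back.

**Example 4.6.** Let $C_0=x\lor y$ and $Q=\{u\}$, and write labels in the order $xyut$. The homes are $0000$ and $0010$. They are joined through the corridor labels $0001$ and $0011$. A case with label $1101$ can move to a home along $1101,\,0101,\,0001,\,0000$, provided that the case with label $0101$ has already been refuted.

**Theorem 4.7.** *Let $F$ be a set of $m$ clauses over $X$, and let $C_0$ be a shortest one. Suppose we are given a case refutation of $F$ with size $s$, breadth $\beta$, and auxiliary variables $Z$. Then we can compute in polynomial time a DBC refutation of $F$ over $X\cup Z$ whose pivots lie in $P\cup Z$, where $P\subseteq X$ and*
$$|P|\le |C_0|+\lceil\log\beta\rceil+1\le\log(m\beta)+2.$$
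*Moreover, suppose that every set in the scripts has at most $M$ clauses, of width at most $w$. Then every set in the DBC refutation has $O(m\beta M(w+|P|+1))$ clauses, of width at most $2(w+|P|)$.*

*Proof.* By Lemma 3.3, $F$ is unsatisfiable. A random assignment falsifies a clause $C$ with probability $2^{-|C|}$, so $m2^{-|C_0|}\ge1$. This gives $|C_0|\le\log m$ and the second inequality.

If $X$ has enough variables, choose $P\subseteq X$ as in Definition 4.5 with $|Q|=\lceil\log\beta\rceil$. Otherwise, take $P=X$. We construct a DRAT refutation in three phases.

*Phase 1: Encoding the input.* Let $H_a=F|_a$ for every label $a$. Each clause $\overline a\lor C|_a$ of the encoding contains the clause $C\in F$, so it is RUP. Add these clauses and delete all others.

*Phase 2: Vacating all labels.* If $P=X$, all labels are already vacant. Otherwise, $\bot\in H_a$ for every $a$ in the workspace, because $C_0\in F$. Vacate these labels.

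Treat the remaining labels in increasing order of the number of literals of $C_0$ that they satisfy. We maintain the following invariant: before a label $a$ is treated, the workspace and all earlier labels are vacant, and every other label $b$ still carries $F|_b$.

To treat $a$, we first move its case to a home. Starting from $a$, falsify the true literals of $C_0$ one at a time, and then set $t$ to $0$ if necessary. This gives a path to a home $h$, and all its labels except $a$ are vacant by the invariant. Fill $h$ with $F|_a$, jump from $a$ to $h$ with clause $\bot$, and vacate $a$.

Next, we execute the case refutation restricted by $a$, which is valid by Lemma 3.4. Its cases are $G_1|_a,\dots,G_N|_a$. An index is *pending* if it has been given a home and its script has not yet finished. Initially, only $1$ is pending, with home $h$. We consider $i=1,\dots,N$ in turn, skipping the indices that are not pending. Just before we consider $i$, the following holds:

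- every pending index $j$ satisfies $j\ge i$ and has its own home, which carries $G_j|_a$;
- all other labels of the workspace are vacant.

If $i$ is pending, we run its script at its home. Deletions, RUP additions, and RAT additions are performed using Lemma 4.2.

Consider a step that adds $C$ by referral to $j>i$. If $j$ is not yet pending, give it a vacant home and fill this home with $G_j|_a$. Such a home exists. Indeed, the pending indices, including $i$ and $j$, number at most $\beta\le2^{|Q|}$ by the definition of breadth. Now jump through the corridor from the home of $i$ to the home of $j$ with clause $C$. The hypothesis of Lemma 4.4 is precisely the condition on referrals.

When the script ends, the home of $i$ contains $\bot$, and we vacate it. After $i=N$, no index is pending. Thus $a$ and the whole workspace are vacant, and the later labels are untouched.

*Phase 3: Concluding.* The clause set now consists of the clauses $\overline a$ for all labels $a$. Refute it exhaustively.

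There are at most $4m\beta$ labels, and $m,\beta\le s$. For each label, we perform $O(s)$ fillings, vacatings, jumps, and single steps. Each of these costs $O((|P|+1)s)$ DRAT steps. The construction therefore takes polynomial time. Every clause has width at most $w+|P|$, and every clause set has $O(m\beta M)$ clauses. Finally, Lemma 2.3 turns the DRAT refutation into a DBC refutation with the same pivots and the stated bounds. ∎

Buss and Thapen [BT21] prove their lower bound for RAT proofs without deletion by first bounding the width from below. With deletion, width alone is no obstacle.

**Corollary 4.8.** *Every unsatisfiable $k$-CNF $F$ with $n$ variables has a DBC⁻ refutation of width $O(k+\log n)$ in which every clause set has size polynomial in the size of $F$.*

*Proof.* Apply Theorem 4.7 to Example 3.2, with $Z=\emptyset$, $|C_0|\le k$, and $\beta\le n+2$. ∎

These refutations may have exponentially many steps.

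## 5. Depth-Two Frege

We use the standard presentation of depth-two Frege as resolution on DNF formulas [Kra01, SBI04].

**Definition 5.1.** A *term* is a conjunction of literals with no complementary pair, and $\top$ is the empty term. A *line* is a set of terms, read disjunctively. A *depth-two Frege refutation* of $F$ is a sequence of lines that ends with the empty line. Each line is a clause of $F$, an axiom $x\lor\neg x$ or $\top$, or follows from earlier lines by one of these rules:

- *weakening:* from $A$, infer $A\lor B$;
- *elimination:* from $A\lor(T\land T')$, infer $A\lor T$;
- *introduction:* from $A\lor T$ and $B\lor T'$, infer $A\lor B\lor(T\land T')$, omitting the last disjunct if it is contradictory;
- *cut:* from $A\lor(\ell_1\land\dots\land\ell_q)$ and $B\lor\neg\ell_1\lor\dots\lor\neg\ell_q$, infer $A\lor B$.

The size is the number of symbols in $F$ and in the lines.

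A line may be used any number of times, and terms may have any length. Limiting terms to $k$ literals gives Res($k$). Already Res(2) is exponentially stronger than resolution: for some $\varepsilon>0$, there are formulas of size $n^{O(1)}$ that have Res(2) refutations of size $n^{O(1)}$ but require resolution refutations of size $2^{\Omega(n^\varepsilon)}$ [SBI04].

For a line $L$, let $\neg L$ be the set of clauses obtained by negating its terms. Dually, for a clause set $\Gamma$, let $\neg\Gamma$ be the line obtained by negating its clauses.

### 5.1. The Simulation

We walk from a false line to a false premise, as in the game view of proofs [Pud00].

**Lemma 5.2.** *A depth-two Frege refutation of $F$ with $N$ lines can be translated in polynomial time into a case refutation of $F$ with $N$ cases and no auxiliary variables.*

*Proof.* With each line $L$, associate the case $F\cup\neg L$. List the cases in the reverse order of the lines. The first case is $F$, and the cases of the premises of $L$ come after that of $L$. The script depends on how $L$ was obtained.

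*Input clause or axiom.* The clause $\bot$ is RUP.

*Weakening or elimination.* Every clause in the premise's case contains a clause of $F\cup\neg L$. Add $\bot$ by referral to that case.

*Introduction.* For each literal $\ell$ of $T$, add the unit clause $\ell$ by referral to the case of $A\lor T$. This is allowed because $\ell$ clashes with the clause $\neg T$ and all other clauses of that case are present. Add the literals of $T'$ in the same way. The new unit clauses either contradict each other or falsify the clause $\neg(T\land T')\in\neg L$. Hence $\bot$ is RUP.

*Cut.* Add the unit clauses $\ell_1,\dots,\ell_q$ by referral to the case of the first premise, as above. The current set now includes the entire case of the second premise. Add $\bot$ by referral to it. ∎

**Theorem 5.3.** *DBC⁻ polynomially simulates depth-two Frege. More precisely, a depth-two Frege refutation of size $S$ of any CNF formula can be translated in polynomial time into a DBC⁻ refutation with at most $2\log S+2$ distinct pivots.*

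*Proof.* Apply Lemma 5.2. If variables outside $F$ occur, remove them by assigning arbitrary values (Lemma 3.4). Then apply Theorem 4.7, with $X$ the variables of $F$, $Z=\emptyset$, and $m,\beta\le S$. ∎

The simulation is strict. The pigeonhole principle has polynomial-size DBC⁻ refutations [HKB20, BT21] but requires exponential size in bounded-depth Frege [PBI93, KPW95].

### 5.2. The Converse

When there are few pivots, referrals account for everything that DRAT⁻ can do. To see this, we inspect a RAT step separately under each assignment to the pivots.

**Lemma 5.4.** *Let $C$ be RUP in $\Gamma$, or RAT in $\Gamma$ with a pivot in $P$. Let $a$ be a label that does not satisfy $C$. Then either $\Gamma|_a\vdash_1C|_a$, or there is a label $b$ satisfying $C$ such that $\Gamma|_a\vdash_1C|_a\lor E$ for all $E\in\Gamma|_b$.*

*Proof.* If $C$ is RUP, apply (U2). Otherwise, let $C$ be RAT on $\ell$, and obtain $b$ from $a$ by making $\ell$ true. Consider a clause $D\in\Gamma$ not satisfied by $b$.

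If $\neg\ell\notin D$, then $D$ does not mention the pivot, so $D|_b=D|_a\in\Gamma|_a$. If $\neg\ell\in D$, let $D'=D\setminus\{\neg\ell\}$. Then $D|_b=D'|_a$, and $a$ does not satisfy $C\lor D'$. Applying (U2) to the RAT condition gives $\Gamma|_a\vdash_1C|_a\lor D|_b$. ∎

**Lemma 5.5.** *A case refutation without auxiliary variables can be translated in polynomial time into a depth-two Frege refutation.*

*Proof.* We use two derivations of polynomial size.

(a) If $\Gamma\vdash_1C$, the line $\neg\Gamma\lor C$ can be derived from axioms. If $C$ is tautological, weaken an axiom. Otherwise, for each $D\in\Gamma$, derive $\neg\{D\}\lor D$ from axioms by introductions, and weaken it to $\neg\Gamma\lor D$. Then follow the resolution derivation of (U4), carrying $\neg\Gamma$ along, and weaken the result.

(b) From $\neg G$ and the lines $A\lor D$ for all $D\in G$, we can derive $A$ by cutting the terms of $\neg G$ one at a time.

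Traverse the scripts from last to first, and each script from its end to its beginning. We derive the line $\neg\Gamma$ for every set $\Gamma$ that we meet. The final set of a script contains $\bot$, so its negation is a weakening of $\top$. A deletion, read backward, is a weakening.

Suppose that a step adds $C$ to $\Gamma$, so that we already have $\neg(\Gamma\cup\{C\})$. It suffices to derive $\neg\Gamma\lor C$ and cut. For a RUP step, use (a). For a referral to $G_j$, use (a) to derive $\neg\Gamma\lor C\lor D$ for every $D\in G_j$. Since $\neg G_j$ was derived earlier, (b) yields $\neg\Gamma\lor C$.

We eventually obtain $\neg F$. The input clauses and (b) give the empty line. ∎

**Theorem 5.6.** *Suppose that $F$ has a DRAT⁻ refutation of size $s\ge2$ with $r$ distinct pivots. Then $F$ has*

1. *a depth-two Frege refutation of size $(2^rs)^{O(1)}$, computable within the same time bound; and*
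2. *a resolution refutation of size $s^{O(2^r)}$.*

*Proof.* Let $\Gamma_0,\dots,\Gamma_T$ be the refutation and $P$ its set of pivots.

For (1), we build a case refutation. Its first case is $F$. The other cases are $G_{i,a}=\Gamma_i|_a$ for all $i\le T$ and all labels $a$, ordered by $i$. The script of $F$ adds each clause $\overline a$ by referral to $G_{0,a}$ and then refutes these clauses exhaustively. The cases $G_{T,a}$ already contain $\bot$.

Let $i<T$. If $G_{i+1,a}\subseteq G_{i,a}$, the script of $G_{i,a}$ adds $\bot$ by referral to $G_{i+1,a}$. Otherwise, the step from $\Gamma_i$ to $\Gamma_{i+1}$ adds a clause $C$ not satisfied by $a$. By Lemma 5.4, the script can add $C|_a$, either as a RUP clause or by referral to $G_{i+1,b}$. Here we use that $G_{i+1,b}=\Gamma_i|_b$, because $b$ satisfies $C$. The script then adds $\bot$ by referral to $G_{i+1,a}$. This case refutation has size $2^rs^{O(1)}$, and Lemma 5.5 applies.

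For (2), given a family $\mathcal H$, let $\Pi(\mathcal H)$ consist of the nontautological unions obtained by choosing one clause from each $H_a$. We derive $\Pi(\mathcal H)$ by RUP additions for the successive families $(\Gamma_i|_a)_a$. Each such set has at most $s^{2^r}$ clauses.

For $i=0$, let $K\in\Pi(\mathcal H)$. For every label $a$, the clause $\overline a\lor K$ contains a clause of $F$. Adding and resolving these clauses yields $K$ in at most $2^{r+1}$ steps.

A deletion can only shrink $\Pi(\mathcal H)$. For an addition of $C$, update the labels one at a time, noting that labels satisfying $C$ do not change. Let $\mathcal H$ be the family just before $C|_a$ is added to $H_a$. Each new union has the form $K=C|_a\lor K'$, where $K'$ is the union of the choices at the other labels.

Lemma 5.4 and (U1) give $H_a\vdash_1K$, since $K'$ contains a clause of $H_b$ for every $b\ne a$. For each $D\in H_a$, the set $D\lor K'$ is tautological or belongs to $\Pi(\mathcal H)$. Hence $H_a|_\gamma\subseteq\Pi(\mathcal H)|_\gamma$ for the assignment $\gamma$ with $\overline\gamma=K$. By (U3), $K$ is RUP in $\Pi(\mathcal H)$.

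The last set $\Pi(\mathcal H)$ contains $\bot$. We have used $s^{O(2^r)}$ RUP additions, and (U4) turns them into a resolution refutation. ∎

**Corollary 5.7.** *A family of CNF formulas has polynomial-size depth-two Frege refutations if and only if it has polynomial-size DBC⁻ refutations whose number of distinct pivots is at most logarithmic in the formula size. The same holds for DRAT⁻. A sublogarithmic number of pivots does not suffice, even to simulate Res(2).*

*Proof.* The equivalence follows from Theorem 5.3 and Theorem 5.6(1). For the last claim, take the formulas separating Res(2) from resolution. If they have DRAT⁻ refutations of size $n^{O(1)}$ with $r$ pivots, Theorem 5.6(2) gives $2^r\log n=\Omega(n^\varepsilon)$. Thus $r=\Omega(\log n)$. ∎

## 6. Frege with Short Lines

Beyond depth two, we need auxiliary variables to state that a line is false. Different cases can reuse the same auxiliary variables, so we need only enough of them for a single inference.

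Fix a Frege system: a finite, sound, and implicationally complete set of schematic rules, over a complete set of connectives of arity at most two that includes the constants $0$ and $1$. A refutation derives $0$ from the input clauses and may reuse lines freely. Its size includes that of the input. The *leaves* of a formula are its occurrences of variables and constants.

On sparse formulas, Chi [Chi26, Theorem 5.1] frees linearly many variables by eliminating them and substituting explicit witnesses for them. We take this first step from that work. Chi's simulation bounds the number of subformulas in all the lines held in memory together. Ours bounds each line separately and places no limit on memory.

**Definition 6.1.** Let $B\ge1$ be an integer. The *abbreviation* $A^\circ$ of a formula $A$ is defined recursively. If $A$ is a variable or a constant, then $A^\circ=A$. Otherwise, obtain $A^+$ by abbreviating the immediate subformulas of $A$. If $A^+$ has at most $B$ leaves, then $A^\circ=A^+$. If not, $A$ is *named*, and $A^\circ$ is a variable $y_A$ reserved for $A$, its *name*.

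The *definition* of a named formula $A$ has one clause for each assignment $\gamma$ to the variables of $A^+$. This clause is $\overline\gamma\lor y_A$ if $\gamma$ makes $A^+$ true, and $\overline\gamma\lor\neg y_A$ otherwise.

An abbreviation has at most $B$ leaves, so a definition mentions at most $2B+1$ variables. Naming a subformula lowers the number of leaves by at least $B$. Hence a formula with $v$ leaves has at most $v/B$ named subformulas.

**Theorem 6.2.** *Fix constants $k$, $d$, and $c$. Let $F$ be a $k$-CNF with $n$ variables and at most $dn$ clauses. A Frege refutation of $F$ of size $S$ in which every line has at most $cn\log S$ leaves can be translated in polynomial time into a DBC⁻ refutation.*

*Proof.* We free some variables, build a case refutation that uses names, and fit the names into the freed variables.

*Freeing variables.* At least $n/2$ variables occur in at most $2kd$ clauses. Among them, greedily choose a set $Z$ such that no clause contains two variables of $Z$. Then $|Z|\ge\delta n$, where $\delta=1/(2+4k^2d)$. Let $X$ consist of the other variables. Add all nontautological resolvents on the variables of $Z$, and delete the clauses that mention $Z$. Call the result $F'$. It is a clause set over $X$.

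Throughout the Frege refutation, replace each $z\in Z$ by the constant-size formula
$$\omega_z=\bigvee_{z\lor C\in F}\neg C,$$
where $C$ ranges over clauses not containing $z$. An input clause $z\lor C$ becomes valid. An input clause $\neg z\lor D$ becomes equivalent to the conjunction of the resolvents $C\lor D$. Thus every input line has constant size and follows from constantly many clauses of $F'$, each of constant width. Rule instances remain rule instances. Every line now has at most $c'n\log S$ leaves, for a constant $c'$.

Let $q$ be the largest number of premises of a rule, and take
$$B=\bigl\lceil 2(q+1)(c'/\delta)\log S\bigr\rceil.$$
Then $2^{O(B)}=S^{O(1)}$, and any $q+1$ lines together have at most $|Z|/2$ named subformulas.

*Building the cases.* For the moment, treat the names as auxiliary variables. The case $G_L$ of a line $L$ consists of

- the clauses of $F'$;
- the definitions of all named subformulas of $L$; and
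- the clauses $\overline\gamma$ for all assignments $\gamma$ to the variables of $L^\circ$ that make $L^\circ$ true.

The last group says that $L^\circ$ is false. List the cases in the reverse order of the lines. The first is $F'$, since the last line is $0$.

If $L$ is an input line, $G_L$ has an unsatisfiable subset over constantly many variables, which the script refutes exhaustively.

Otherwise, the script first adds the missing definitions of the named subformulas of the premises, innermost first. These clauses are blocked on the literal of the name being defined. Indeed, this name occurs nowhere else yet, and two clauses of its definition that come from different assignments clash on another variable.

Next, for each premise $L'$ and each assignment $\gamma$ to the variables of $L'^\circ$ that makes $L'^\circ$ false, the script adds $\overline\gamma$ by referral to $G_{L'}$. The first two groups of $G_{L'}$ are present, and every clause in its third group clashes with $\overline\gamma$. The current set now says that the abbreviated premises are true and that $L^\circ$ is false.

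The inference is an instance of a fixed rule. Consider the constantly many formulas that are instances of compound subformulas of this rule's schemata, and take the definitions of those that are named. Under any assignment satisfying these definitions, $A^\circ$ and $A^+$ have the same value for each such formula $A$. By induction on a schema $\varphi$ of the rule, the formula $\varphi(A_1,\dots,A_u)^\circ$ then has the same value as $\varphi(A_1^\circ,\dots,A_u^\circ)$, where $A_1,\dots,A_u$ are the formulas substituted into the rule.

Since the rule is sound, these definitions contradict the clauses about $L^\circ$ and the premises. Together they mention $O(B)$ variables, and the script refutes them exhaustively.

*Allocating the names.* Choose disjoint sets $Z_0,Z_1\subseteq Z$ of size $\lfloor|Z|/2\rfloor$. For each line $L$, map the names of $G_L$ injectively into $Z_0$. The resulting clause sets are our actual cases. Also map all names used by the script of $L$ injectively into $Z_1$. Both maps exist by the choice of $B$.

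To *link* a variable $v$ that does not currently occur to a variable $u$, add $v\lor\neg u$ and $\neg v\lor u$. These clauses are blocked with pivot $v$, and unit propagation then carries values between $u$ and $v$.

The actual script of $L$ starts by linking the $Z_1$-copy of each name in $G_L$ to its $Z_0$-copy. It adds the $Z_1$-version of $G_L$ by RUP and deletes all clauses that mention $Z_0$. It then runs the script described above over $Z_1$.

Before a referral to $G_{L'}$, it links the variables of $Z_0$ used by that case to the corresponding variables of $Z_1$. The referral remains valid, because falsifying the $Z_0$-version of a clause propagates to a conflict or to the falsity of its $Z_1$-version. Afterward, it deletes the links, so that $Z_0$ is again unused.

We have obtained a case refutation of $F'$ of size $S^{O(1)}$ with auxiliary variables in $Z$. Theorem 4.7 turns it into a DBC refutation over $X\cup Z$, which is the variable set of $F$. ∎

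## 7. Conclusion

We showed that DBC⁻, and hence each of the equivalent redundancy systems with deletion, polynomially simulates depth-two Frege on all formulas. This answers the question of Yolcu and Heule. We also identified depth-two Frege with the fragment of DBC⁻ that has logarithmically many pivots. On sparse formulas of bounded width, the simulation extends to DAG-like Frege proofs with lines of size $O(n\log n)$.

These results constrain any future lower bound for DRAT⁻. The hard formulas must be hard for depth-two Frege, and the argument cannot rest on width or space alone. Whether DRAT⁻ simulates depth-three Frege on all formulas, or extended resolution, remains open.
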